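\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\vk}{\vec{\kappa}}

\title[Weakly Even Degrees and Eulerian Loops]{Graph-Like Compacta:\\ Weakly Even Degrees and Eulerian Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph-like continuum is shown to have an Eulerian loop if and only if each of its vertices has \emph{weakly} even degree. This solves a problem of Espinoza, Gartside and Pitz, which for locally finite graphs goes back to Bruhn and Stein. The proof rests on a theorem partitioning the vertex set into minimum cuts whose sizes are prescribed in advance. A corresponding degree criterion is established for directed Eulerian loops.
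\end{abstract}

\maketitle

\section{Introduction}

Euler's theorem decides whether a finite connected graph has an Eulerian circuit by inspecting one vertex at a time. To do the same for the Freudenthal compactification of a locally finite graph one must also inspect the ends, and so assign a parity to points of infinite degree. Bruhn and Stein \cite{BS} did this by approximating the degree from below. The approximations need not settle on one parity, and so there are two notions of `even', a strong one and a weak one.

The natural setting for the problem is due to Thomassen and Vella \cite{TV}. A \emph{compact graph-like space} is a compact metrizable space $X$ with a distinguished closed zero-dimensional set $V$ of \emph{vertices}, such that $X\setminus V$ is a topological sum of open intervals, the \emph{edges}. If $X$ is connected and has more than one point, we call it a \emph{graph-like continuum}. By a \emph{neighborhood} of a vertex $v$ we always mean a clopen subset $C$ of $V$ containing $v$. Put
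\[
\lambda(v,C)=\text{the maximum number of edge-disjoint arcs from $v$ to $V\setminus C$}.
\]
This number is finite, and does not decrease as $C$ shrinks. The vertex $v$ has \emph{strongly even} (\emph{strongly odd}) degree if $\lambda(v,C)$ is even (odd) for all sufficiently small $C$. It has \emph{weakly even} degree if there are arbitrarily small $C$ for which $\lambda(v,C)$ is even, that is, if its degree is not strongly odd.

Espinoza, Gartside and Pitz \cite[Theorem~(B)]{EGP} proved that a graph-like continuum has an Eulerian loop exactly when all its vertices have strongly even degree. They ask, in \cite[\S4]{EGP}, whether weakly even degrees suffice. In this paper we show that they do. We also treat continua with any number of odd vertices, graphs that are not locally finite, and directed loops.

\subsection{The Main Theorems}

For clopen $A\subseteq V$, the edges with exactly one end in $A$ form a \emph{cut}, whose size we denote by $d(A)$. We write $X[A]$ for the union of $A$ and the edges with both ends in $A$, and call $A$ a \emph{region} if $X[A]$ is connected. Section~\ref{sec:part} contains the following structural result, in which parity plays no role.

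\begin{theorem*}[A]
Let $X$ be a compact graph-like space and $U\subseteq V$ a clopen set. For each $v\in U$ fix a neighborhood $C_v\subseteq U$. Then there are vertices $v_1,\dots,v_n\in U$ and a partition of $U$ into clopen sets $B_1,\dots,B_n$ such that
\[
v_i\in B_i\subseteq C_{v_i}\quad\text{and}\quad d(B_i)=\lambda(v_i,C_{v_i})\qquad(1\le i\le n).
\]
If $X$ is connected, then every $B_i$ is a region.
\end{theorem*}

As in \cite{EGP}, a \emph{path} is a continuous map $f\colon[0,1]\to X$ which starts and ends in $V$, takes each value outside $V$ at most once, and has $f^{-1}(V)$ nowhere dense. It is a \emph{loop} if $f(0)=f(1)$, and \emph{Eulerian} if it traverses every edge. The space $X$ is \emph{closed Eulerian} if it has an Eulerian loop, and \emph{open Eulerian} if it has an Eulerian path with distinct ends. In Section~\ref{sec:euler} we deduce our main result from Theorem~(A).

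\begin{theorem*}[B]
For a graph-like continuum $X$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X$ is closed [open] Eulerian, and
\item every vertex has weakly even degree [with exactly two exceptions].
\end{enumerate}
In the closed case they are also equivalent to:
\begin{enumerate}
\item[(iii)] between any two distinct vertices, the maximum number of edge-disjoint arcs is even.
\end{enumerate}
Further, in every graph-like continuum the number of vertices of strongly odd degree is even or infinite. If it is $2k>0$, then the least number of edge-disjoint paths covering all edges is $k$. If it is infinite, then no finite number of such paths suffices.
\end{theorem*}

Hence every definition of `even' that lies between the strong and the weak one gives a valid form of Euler's theorem. We prove somewhat more: if $d(U)$ is odd, then $U$ contains a vertex $v$ such that $\lambda(v,C)$ is odd for \emph{every} neighborhood $C\subseteq U$ (Theorem~\ref{thm:odd}).

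Now suppose $X$ is \emph{oriented}, meaning that a direction has been chosen on each edge. A path is \emph{directed} if it respects these directions. Let $d^+(A)$ and $d^-(A)$ count the edges leaving and entering $A$. Let $\lambda^+(v,C)$ be the maximum number of edge-disjoint directed paths from $v$ to $V\setminus C$, and $\lambda^-(v,C)$ the maximum number from $V\setminus C$ to $v$. The proof of Theorem~(A) needs the symmetry of $d$, which $d^+$ lacks. In Section~\ref{sec:dir} a further cut inequality takes its place.

\begin{theorem*}[C]
For an oriented graph-like continuum $X$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X$ has a directed Eulerian loop,
\item every vertex $v$ has arbitrarily small neighborhoods $C$ with $\lambda^+(v,C)\le\lambda^-(v,C)$,
\item for all distinct vertices $x,y$, the maximum number of edge-disjoint directed paths from $x$ to $y$ equals that from $y$ to $x$, and
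\item $d^+(A)=d^-(A)$ for every clopen $A\subseteq V$.
\end{enumerate}
\end{theorem*}

\subsubsection*{Earlier Results}
The characterization of Eulerian Freudenthal compactifications by even cuts is due to Diestel \& K\"uhn \cite{DK}. It holds for graph-like continua \cite{EGP} (see also Bula, Nikiel \& Tymchatyn \cite{BNT}), and Gartside \& Pitz \cite{GP} extended it to large classes of Peano continua. The characterization by strongly even degrees was proved for locally finite graphs by Bruhn \& Stein \cite{BS}, for their edge sets by Berger \& Bruhn \cite{BB}, and for graph-like continua in \cite{EGP}. Weakly even ends, the question whether they suffice, and its answer for graphs with countably many ends originate in \cite{BS}. We use none of these degree theorems, so the three strong versions also receive a short new proof.

The closest relative of Theorem~(A) is a theorem of Thomassen \cite{Th}: in a connected locally finite graph, a vertex set with finite boundary splits into finitely many singletons and sets whose boundary edges are linked to one end by edge-disjoint rays. Pitz \& Real \cite{PR} recently derived both this theorem and that of Bruhn \& Stein from linked tree-cut decompositions. In these results the construction dictates the sizes of the cuts, so a parity argument needs all small linked neighborhoods to be even. What is new in Theorem~(A) is that each vertex has a single permitted size, chosen beforehand. The uncrossing step in its proof is the familiar one from the theory of minimum cuts \cite{GH}.

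In Theorem~(C), the equivalence of (i) and (iv) is the graph-like counterpart of a theorem of B\"urger \& Melcher \cite{BM} on locally finite digraphs. For finite digraphs, that (iii) implies (iv) is a theorem of Lov\'asz \cite{Lo}, and for this implication we adapt the finite argument. The main new implication is from (ii) to (iv).

\subsection{Examples}
The first example shows how far apart the strong and the weak condition can be. The second rules out two further weakenings.

\subsubsection*{Example 1.}
Take as nodes the finite words over $\{0,1,2\}$ that do not begin with $2$. Join each word $t$ of length $n\ge1$ to its predecessor by $m(t)$ parallel edges, where $m(t)=9^n$ if $t$ ends in $0$, and $m(t)=3\cdot9^n$ otherwise. All nodes have even degree. Let $X$ be the Freudenthal compactification, and let $U_t$ consist of $t$ and all nodes and ends extending it. Then $d(U_t)=m(t)$ is odd, so $X$ has no Eulerian loop.

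Consider an end $\omega$ with initial segments $t_1,t_2,\dots$. The numbers $m(t_n)$ increase, so $\lambda(\omega,U_{t_n})=m(t_n)$. Thus no end has strongly even degree. If $t_{n+1}$ does not end in $0$, however, put $C=U_{t_n}\setminus U_{t_n0}$. All edges of its cut are incident with $t_n$, and there are $m(t_n)+9^{n+1}<m(t_{n+1})$ of them. They therefore extend to edge-disjoint arcs to $\omega$, and $\lambda(\omega,C)=d(C)$ is even. So in this Cantor set of ends, all but countably many have weakly even degree. A proof of Theorem~(B) has to find one of the exceptions.

\subsubsection*{Example 2.}
One cannot replace $\lambda(v,C)$ by $d(C)$ in the definition of weakly even degree. In Example~1 every end $\omega$ has the arbitrarily small neighborhoods $U_{t_n}\setminus U_s$, where $s\ne t_{n+1}$ is a successor of $t_n$, and their cuts are even.

Nor is it enough that each vertex has some neighborhood $C\neq V$ with $\lambda(v,C)$ even. Join $x$ to $y$ by three edges and $y$ to $z$ by two. Then $\lambda(x,\{x,y\})=\lambda(y,\{x,y\})=\lambda(z,\{z\})=2$, but there is no Eulerian loop.

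\section{Properties and Partitions of Graph-like compacta}\label{sec:part}

\subsection{Basic Properties}
Let $X$ be a compact graph-like space. We recall from \cite[\S2.1]{EGP} that $X$ has countably many edges, that all cuts are finite, and that $X[A]$ is closed whenever $A\subseteq V$ is clopen. Deleting the cut of $A$ leaves the two disjoint closed sets $X[A]$ and $X[V\setminus A]$. Consequently:
\begin{equation}\label{eq:cross}
\text{a path changes sides of a cut exactly when it traverses one of its edges.}
\end{equation}
Counting the contribution of each edge gives, for clopen $A$ and $B$,
\begin{equation}\label{eq:sub}
d(A)=d(V\setminus A),\qquad d(A\cap B)+d(A\cup B)\le d(A)+d(B),
\end{equation}
and
\begin{equation}\label{eq:add}
d(A\cup B)\equiv d(A)+d(B)\pmod 2\qquad\text{if }A\cap B=\emptyset .
\end{equation}
The inequality in \eqref{eq:sub}, called \emph{submodularity}, holds for $d^+$ as well. We also use the cut criterion for Eulerian paths.

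\begin{theorem}[{\cite[Theorem (B), (i)$\Leftrightarrow$(iii)]{EGP}}]\label{thm:cut}
A graph-like continuum is closed Eulerian if and only if all its cuts are even. It is open Eulerian if and only if there are vertices $x\neq y$ such that the odd cuts are exactly those separating $x$ from $y$.
\end{theorem}

Menger's theorem for graph-like continua is proved in \cite[\S4]{EGP}. We need it also for disconnected and for oriented spaces. The inverse limit method of \cite{BNT,EGP} applies to these too, and we give the details.

Enumerate the edges as $e_1,e_2,\dots$. Choose finite clopen partitions $\mathcal U_n$ of $V$, each refining the previous one, with mesh tending to $0$. Let $G_n$ be the finite multi-graph on $\mathcal U_n$ whose edges are the $e_i$ with $i\le n$ and all edges joining different parts. Collapsing each part, together with its remaining edges, gives a continuous surjection $\pi_n\colon X\to G_n$. These maps commute with the natural projections $G_{n+1}\to G_n$ and separate points. By compactness they identify $X$ with $\varprojlim G_n$. A trail in $G_{n+1}$ \emph{projects} to a trail in $G_n$ by omitting the collapsed edges.

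\begin{lemma}\label{lem:lift}
For $n\ge n_0$ let $W_n$ be a trail in $G_n$ with at least one edge, such that $W_{n+1}$ projects to $W_n$. Then there is a path $f$ in $X$ which traverses exactly the edges used by these trails, in the same direction, and such that $W_n$ runs from $\pi_nf(0)$ to $\pi_nf(1)$.
\end{lemma}

\begin{proof}
The trails induce a linear order on the set $L$ of edges they use. Choose lengths $\ell(e)>0$, for $e\in L$, with sum $1$. Put $s_e=\sum_{e'<e}\ell(e')$ and $I_e=(s_e,s_e+\ell(e))$. These intervals are disjoint and ordered like $L$. Their total length is $1$, so their union is dense in $[0,1]$. Fix homeomorphisms $h_e\colon I_e\to e$ that follow the direction of the trails.

Define $f_n\colon[0,1]\to G_n$ to be $h_e$ on $I_e$ for each edge $e$ of $W_n$, and to rest at the corresponding vertex of $W_n$ on each remaining closed interval. The $f_n$ are continuous and commute with the projections, so they induce a continuous map $f\colon[0,1]\to X$. It equals $h_e$ on each $I_e$ and takes values in $V$ elsewhere. Hence it is the required path.
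\end{proof}

For disjoint closed sets $S,T\subseteq V$, let $\kappa(S,T)$ be the maximum number of edge-disjoint paths from $S$ to $T$. Counting arcs gives the same number, since an arc between vertices is the image of a path, and the image of a path with distinct ends contains an arc between them. If $X$ is oriented, define $\vk(S,T)$ in the same way with directed paths.

\begin{lemma}\label{lem:menger}
We have $\kappa(S,T)=\min d(B)$ and $\vk(S,T)=\min d^+(B)$, where $B$ ranges over the clopen sets with $S\subseteq B\subseteq V\setminus T$.
\end{lemma}

\begin{proof}
Let $k$ be the minimum in question. By \eqref{eq:cross} there are at most $k$ paths. For the converse assume $k\ge1$. For large $n$ the sets $\pi_n(S)$ and $\pi_n(T)$ are disjoint, and the finite Menger theorem provides a $k$-tuple of edge-disjoint (directed) trails from the first to the second. For each $n$ there are finitely many such tuples, and those in $G_{n+1}$ project to ones in $G_n$. K\H{o}nig's lemma gives a compatible sequence of tuples, which Lemma~\ref{lem:lift} turns into $k$ edge-disjoint (directed) paths. They run from $S$ to $T$ because these sets are closed.
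\end{proof}

In particular, with $B$ ranging over clopen sets,
\begin{equation}\label{eq:lambda}
\lambda(v,C)=\min_{v\in B\subseteq C}d(B),\qquad \lambda^\pm(v,C)=\min_{v\in B\subseteq C}d^\pm(B).
\end{equation}

\subsection{Partitions and Representations}
We now prove Theorem~(A). Only \eqref{eq:sub} and \eqref{eq:lambda} are needed, and we state the result in that generality for use in Section~\ref{sec:graphs}. A set $P$ \emph{splits} a set $F$ if both $F\cap P$ and $F\setminus P$ are non-empty.

\begin{theorem}[Partition Theorem]\label{thm:part}
Let $V$ be a compact zero-dimensional Hausdorff space, and let $d$ be a non-negative integer-valued function on its clopen sets satisfying \eqref{eq:sub}. Define $\lambda$ by \eqref{eq:lambda}. Let $U$ be clopen, and fix a neighborhood $C_v\subseteq U$ of each $v\in U$. Then $U$ has a finite partition into clopen sets $B_i$, with points $v_i\in B_i$, such that $B_i\subseteq C_{v_i}$ and $d(B_i)=\lambda(v_i,C_{v_i})$.
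\end{theorem}

\begin{proof}
Call a pair $(v,B)$ \emph{admissible} if $v\in U$, $B$ is clopen, $v\in B\subseteq C_v$ and $d(B)=\lambda(v,C_v)$. A \emph{tiling} of a closed set $F\subseteq U$ is a finite family of admissible pairs $(v_i,B_i)$ such that all $v_i$ lie in $F$, and the $B_i$ are pairwise disjoint and cover $F$. The $B_i$ need not be contained in $F$. We have to show that $U$ has a tiling. Suppose it has none.

Consider a non-empty chain of closed subsets of $U$, and a tiling of its intersection. By compactness the open set $\bigcup B_i$ contains a member of the chain. This member contains all $v_i$, so it is tiled as well. Zorn's lemma therefore yields a minimal closed set $F\subseteq U$ without a tiling.

The empty set and all singletons have tilings, so $F$ has at least two points. Among the clopen sets splitting $F$, choose $P_1$ with $d(P_1)$ least. By symmetry, $P_2=V\setminus P_1$ attains the same minimum.

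Fix $j\in\{1,2\}$. By minimality of $F$, the set $F\cap P_j$ has a tiling $\mathcal T_j$. This is not a tiling of $F$, so some point $z\in F$ lies in none of its sets. Necessarily $z\notin P_j$. Now let $(v,B)\in\mathcal T_j$. The set $B\cup P_j$ contains $v\in F$ and omits $z$, so it splits $F$. Hence $d(B\cup P_j)\ge d(P_j)$, and submodularity gives
\[
d(B\cap P_j)\le d(B)=\lambda(v,C_v).
\]
As $v\in B\cap P_j\subseteq C_v$, equality holds, and $(v,B\cap P_j)$ is admissible.

Thus $F\cap P_j$ has a tiling all of whose sets lie in $P_j$. These two tilings together form a tiling of $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~(A)]
Theorem~\ref{thm:part} gives the partition. Suppose that $X$ is connected but some $X[B_i]$ is not. Then $B_i$ is the disjoint union of non-empty clopen sets $B'\ni v_i$ and $B''$ with no edge between them. Since $X$ is connected, $d(B'')>0$. So $d(B')=d(B_i)-d(B'')<\lambda(v_i,C_{v_i})$, contrary to \eqref{eq:lambda}.
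\end{proof}

As a first consequence, the degrees in the inverse limit representation of \cite{EGP} can be controlled.

\begin{cor}
Let $X$ be a graph-like continuum in which every edge has two distinct ends, and let $D\subseteq\N$. Suppose every vertex $v$ has arbitrarily small neighborhoods $C$ with $\lambda(v,C)\in D$. Then $X$ is an inverse limit, with onto monotone simplicial bonding maps, of finite connected multi-graphs all of whose degrees lie in $D$.
\end{cor}

\begin{proof}
Start with $\mathcal U_0=\{V\}$. Given $\mathcal U_n$, choose each $C_v$ inside a part of $\mathcal U_n$, of diameter less than $2^{-n}$, and with $\lambda(v,C_v)\in D$. Let $\mathcal U_{n+1}$ be the partition of $V$ from Theorem~(A). For $n\ge1$, collapsing each $X[B]$ with $B\in\mathcal U_n$ gives a connected multi-graph with degrees $d(B)\in D$. Every edge of $X$ eventually joins different parts, so $X$ is the inverse limit of these graphs as before. The bonding maps are monotone because the parts are regions.
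\end{proof}

\section{Eulerian graph-like continua}\label{sec:euler}

\subsection{Finding Odd Vertices}
Let $X$ be a compact graph-like space, and write $O$ for its set of vertices of strongly odd degree.

\begin{theorem}\label{thm:odd}
If $U\subseteq V$ is clopen and $d(U)$ is odd, then there is $v\in U$ such that $\lambda(v,C)$ is odd for every neighborhood $C\subseteq U$ of $v$. In particular, $U$ meets $O$.
\end{theorem}

\begin{proof}
Otherwise choose, for each $v\in U$, a neighborhood $C_v\subseteq U$ with $\lambda(v,C_v)$ even. Theorem~\ref{thm:part} partitions $U$ into finitely many sets with even cuts. Then $d(U)$ is even by \eqref{eq:add}.
\end{proof}

\begin{lemma}[Handshaking]\label{lem:hand}
If $U\subseteq V$ is clopen and $U\cap O$ is finite, then $d(U)\equiv|U\cap O|\pmod 2$.
\end{lemma}

\begin{proof}
For each $v\in U$ choose a neighborhood $C_v\subseteq U$ with $C_v\cap O\subseteq\{v\}$, such that $\lambda(v,C_v)$ is odd if $v\in O$ and even otherwise. Apply Theorem~(A). If $B_i$ contains a point of $O$, that point is $v_i$. Hence $d(B_i)\equiv|B_i\cap O|$ for every $i$, and we sum using \eqref{eq:add}.
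\end{proof}

In \cite{EGP} a vertex is called \emph{even} if $d(C)$ is even for all its sufficiently small neighborhoods $C$. We can now say exactly how this notion relates to that of Bruhn \& Stein.

\begin{cor}
A vertex is even if and only if it does not lie in the closure of $O$.
\end{cor}

\begin{proof}
If a neighborhood $A$ of $v$ misses $O$, then all its clopen subsets have even cuts by Theorem~\ref{thm:odd}. Conversely, let $A$ be a neighborhood of $v$ such that $d(C)$ is even whenever $v\in C\subseteq A$. For clopen $B\subseteq A$, one of $B$ and $A\setminus B$ contains $v$, so $d(B)$ is even by \eqref{eq:add}. By \eqref{eq:lambda}, $A$ misses $O$.
\end{proof}

\subsection{Characterizing Eulerian Graph-Like Continua}

\begin{proof}[Proof of Theorem~(B)]
We begin with the closed case. By Theorem~\ref{thm:cut}, (i) holds if and only if all cuts are even. If they are, then (ii) and (iii) follow from Lemma~\ref{lem:menger}.

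Suppose instead that there is an odd cut, and choose $U$ such that $m=d(U)$ is odd and as small as possible. By Theorem~\ref{thm:odd}, (ii) fails. The same theorem gives $x\in U$ and $y\in V\setminus U$ with $\lambda(x,U)$ and $\lambda(y,V\setminus U)$ odd. Both numbers are sizes of odd cuts, so they are at least $m$. For any clopen $B$ containing $x$ but not $y$, it follows from \eqref{eq:sub} that
\[
d(B)+m\ \ge\ d(B\cap U)+d\bigl(V\setminus(B\cup U)\bigr)\ \ge\ \lambda(x,U)+\lambda(y,V\setminus U)\ \ge\ 2m .
\]
Hence $\kappa(x,y)=m$ by Lemma~\ref{lem:menger}, and (iii) fails too.

We turn to the open case. If $O=\{x,y\}$ with $x\ne y$, then by Lemma~\ref{lem:hand} the odd cuts are exactly those separating $x$ from $y$. Conversely, if the odd cuts are of this form, then \eqref{eq:lambda} shows that $O=\{x,y\}$. So (i) and (ii) are equivalent by Theorem~\ref{thm:cut}.

It remains to prove the `further' part. If $O$ is finite, then $|O|\equiv d(V)=0$ by Lemma~\ref{lem:hand}. Suppose that $r$ edge-disjoint paths cover all edges. By \eqref{eq:cross}, a clopen set containing none of their ends has an even cut. So by \eqref{eq:lambda} every point of $O$ is an end of one of the paths, and $|O|\le2r$.

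Finally, let $|O|=2k>0$. Pair up the points of $O$, and join each pair by a new edge. By Lemma~\ref{lem:hand}, all cuts of the resulting graph-like continuum are even, so it has an Eulerian loop. No two new edges share an end, so removing them from the loop leaves $k$ edge-disjoint paths covering all edges of $X$.
\end{proof}

\subsection{Infinite Graphs}\label{sec:graphs}
Let $G$ be a connected locally finite graph. By Diestel \& K\"uhn \cite{DK}, a set $Z\subseteq E(G)$ belongs to the topological cycle space $\mathcal C(G)$ if and only if it meets every finite cut of $G$ in an even number of edges. Let $X_Z$ be the subspace of the Freudenthal compactification consisting of all vertices, all ends, and the edges in $Z$. The following strengthens the theorem of Berger \& Bruhn. The case $Z=E(G)$ answers the question of Bruhn \& Stein.

\begin{cor}
A set $Z\subseteq E(G)$ lies in $\mathcal C(G)$ if and only if every vertex has even degree in $Z$ and, for every end $\omega$, each finite set of vertices is contained in a finite set $S\subseteq V(G)$ for which the maximum number of edge-disjoint $\omega$--$S$ arcs in $X_Z$ is even.
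\end{cor}

\begin{proof}
The space $X_Z$ is compact graph-like, with the vertices and ends of $G$ as its vertex set. Its cuts are the intersections of $Z$ with the finite cuts of $G$. Given $\omega$ and $S$, let $C$ consist of the vertices and ends of the component of $G-S$ in which $\omega$ lives. Every edge leaving $C$ ends in $S$, so the number in the statement is $\lambda(\omega,C)$. These sets $C$ become arbitrarily small as $S$ grows. Thus the degree condition implies that $O$ is empty, and then all cuts of $X_Z$ are even by Theorem~\ref{thm:odd}. The converse follows from \eqref{eq:lambda}.
\end{proof}

If degrees are expressed by minimum cuts, then neither local finiteness nor countability is needed. Let $G$ be any connected multi-graph, and $\mathcal B$ the Boolean algebra of vertex sets with finite cut. A vertex or ray $x$ \emph{lives in} $A\in\mathcal B$ if it, or respectively one of its tails, lies in $A$. For $C\in\mathcal B$ in which $x$ lives, let $\lambda(x,C)$ be the least $d(B)$ over all $B\subseteq C$ in $\mathcal B$ in which $x$ lives. Call $x$ \emph{weakly even} if every $A\in\mathcal B$ in which it lives contains such a $C$ with $\lambda(x,C)$ even.

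\begin{cor}
All finite cuts of a connected multi-graph are even if and only if all its vertices and rays are weakly even.
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency, regard $d$ as a function on the clopen sets of the Stone space of $\mathcal B$. It satisfies \eqref{eq:sub} and \eqref{eq:add}, so the proof of Theorem~\ref{thm:odd} applies. The sets in which a given vertex or ray lives form an ultrafilter. It remains to check, by a standard argument, that every ultrafilter $p$ arises in this way.

Suppose $p$ does not come from a vertex. Then every finite set of vertices is avoided by some member of $p$. Each member of $\mathcal B$ induces finitely many components, all in $\mathcal B$. So we can choose connected sets $V(G)\neq A_0\supseteq A_1\supseteq\cdots$ in $p$ such that $A_{n+1}$ avoids all vertices incident with the cut of $A_n$. The distance from $A_n$ to $V(G)\setminus A_0$ exceeds $n$, whence $\bigcap A_n=\emptyset$.

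Pick $a_n\in A_n$ and join $a_n$ to $a_{n+1}$ inside $A_n$. The resulting walk visits each vertex finitely often, so it contains a ray, and this ray lives in every $A_n$. Now let $B\in p$. For large $n$ the connected set $A_n$ avoids all vertices incident with the cut of $B$. As it meets $B$, it lies in $B$. So the ray lives in every member of $p$.
\end{proof}

\section{Oriented graph-like continua}\label{sec:dir}

Throughout this section $X$ is an oriented compact graph-like space. The main step towards Theorem~(C) is a directed version of Theorem~\ref{thm:odd}. We again pass to a minimal closed set and split it by a smallest cut. The sets obtained from the two sides can no longer be made disjoint, and the following inequality accounts for their overlap.

\subsection{A cut inequality}

\begin{lemma}\label{lem:ineq}
Let $P,A,A',B\subseteq V$ be clopen. Put $C=A\cup(P\cap A')$ and $R=A'\cup(P\setminus B)$. If $B\subseteq C$, then
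\[
d^+(R)+d^+(C)+d^-(B\setminus P)+d^-(B\setminus A)\ \le\ d^+(P)+d^+(A)+d^+(A')+d^-(B).
\]
\end{lemma}

\begin{proof}
We show that an edge $e$, directed from $x$ to $y$, is counted at least as often on the right as on the left. First note:
\begin{enumerate}
\item[$(*)$] If $e$ leaves $R$, then either $x\in A'$ and $e$ leaves $A'$, or $x\in P\setminus B$ and $e$ leaves $P$ or enters $B$.
\end{enumerate}
Since $B\subseteq C$, we have $B\setminus P\subseteq A$ and $B\setminus A\subseteq P\cap A'$. So the sets $V\setminus C$, $B\setminus P$ and $B\setminus A$ are pairwise disjoint, and $e$ enters at most one of them. If it enters none, then $(*)$ suffices.

\emph{Case 1: $e$ leaves $C$.} Then $y\notin A$, $y\notin B$ and $y\notin P\cap A'$. If $x\in A$, then $e$ leaves $A$, and $(*)$ supplies a second count when needed. Otherwise $x\in P\cap A'$, so $e$ leaves $P$ or $A'$. If in this situation $e$ also leaves $R$, then $y\notin A'$ and, as $y\notin B$, also $y\notin P$. So $e$ leaves both $P$ and $A'$.

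\emph{Case 2: $e$ enters $B\setminus P$.} Then $e$ enters $B$ or leaves $P$. Suppose it also leaves $R$. If $x\in A'$, then $e$ leaves $A'$ in addition. If $x\in P\setminus B$, then $e$ both enters $B$ and leaves $P$.

\emph{Case 3: $e$ enters $B\setminus A$.} Then $e$ enters $B$ or leaves $A$. It does not leave $R$, because $y\in A'$.
\end{proof}

\subsection{Finding unbalanced vertices}

\begin{theorem}\label{thm:source}
If $U\subseteq V$ is clopen and $d^+(U)>d^-(U)$, then there is $v\in U$ such that $\lambda^+(v,C)>\lambda^-(v,C)$ for every neighborhood $C\subseteq U$ of $v$.
\end{theorem}

\begin{proof}
Call a closed set $F\subseteq U$ \emph{positive} if for every clopen $A$ with $F\subseteq A\subseteq U$ there is a clopen $B$ with $F\subseteq B\subseteq A$ and $d^-(B)<d^+(A)$. It suffices to find a positive singleton $\{v\}$. Indeed, given $C$, we may then take $A$ to attain $\lambda^+(v,C)$ in \eqref{eq:lambda}, and obtain $\lambda^-(v,C)\le d^-(B)<\lambda^+(v,C)$.

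The set $U$ is positive, and the empty set is not (take $A=\emptyset$). The intersection of a non-empty chain of positive sets is positive, since any clopen $A$ containing it contains a member of the chain. So there is a minimal positive set $F$, and it is non-empty. Suppose it has at least two points.

Every closed $F'\subsetneq F$ has a \emph{witness} to its not being positive: a clopen set $A$ with $F'\subseteq A\subseteq U$ such that
\[
d^-(B)\ge d^+(A)\quad\text{for all clopen $B$ with }F'\subseteq B\subseteq A.
\]
No witness contains $F$, because $F$ is positive.

Among the clopen subsets of $V$ splitting $F$, choose $P$ with $d^+(P)$ least. Let $A$ be a witness for $F\setminus P$. Then $F\setminus A$ is a non-empty closed subset of $F\cap P$, and so a proper subset of $F$. Let $A'$ be a witness for $F\setminus A$. Note that $A'$ splits $F$.

The set $C=A\cup(P\cap A')$ satisfies $F\subseteq C\subseteq U$. As $F$ is positive, there is a clopen $B$ with $F\subseteq B\subseteq C$ and
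\[
d^+(C)>d^-(B).
\]
The set $R=A'\cup(P\setminus B)$ meets $F$ in $A'\cap F$, so it splits $F$. Hence
\[
d^+(R)\ge d^+(P).
\]
Finally, $F\setminus P\subseteq B\setminus P\subseteq A$ and $F\setminus A\subseteq B\setminus A\subseteq A'$. Since $A$ and $A'$ are witnesses,
\[
d^-(B\setminus P)\ge d^+(A)\qquad\text{and}\qquad d^-(B\setminus A)\ge d^+(A').
\]
The sum of these four inequalities contradicts Lemma~\ref{lem:ineq}.
\end{proof}

For item (iii) of Theorem~(C) we carry over the uncrossing proof of Lov\'asz's theorem.

\begin{lemma}\label{lem:lovasz}
Let $S,T\subseteq V$ be disjoint closed sets with $\vk(S,T)>\vk(T,S)$. Then $\vk(x,T)>\vk(T,x)$ for some vertex $x\notin T$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:menger} there is a clopen $B$ with $S\subseteq B\subseteq V\setminus T$ and $d^-(B)=\vk(T,S)$. By compactness, $B$ is covered by clopen sets $A_1,\dots,A_n\subseteq V\setminus T$ with points $x_i\in A_i\cap B$ such that $d^+(A_i)=\vk(x_i,T)$. Take $n$ least.

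If $x_i\in A_j$ with $i\ne j$, then $d^+(A_i\cap A_j)\ge d^+(A_i)$, so $d^+(A_i\cup A_j)\le d^+(A_j)$. The set $A_i\cup A_j$, with the point $x_j$, could then replace both $A_i$ and $A_j$. Hence $x_i$ lies in $B_i=B\setminus\bigcup_{j\ne i}A_j$, and therefore
\[
d^-(B_i)\ge\vk(T,x_i)\ge\vk(x_i,T)=d^+(A_i).
\]
Put $C=\bigcup A_i$. The sets $V\setminus C,B_1,\dots,B_n$ are pairwise disjoint, and an edge entering one of them enters $B$ or leaves some $A_j$. Thus
\[
d^+(C)+\sum_i d^-(B_i)\le d^-(B)+\sum_i d^+(A_i).
\]
It follows that $\vk(S,T)\le d^+(C)\le d^-(B)=\vk(T,S)$, a contradiction.
\end{proof}

\subsection{Directed Eulerian loops and paths}

\begin{proof}[Proof of Theorem~(C)]
By \eqref{eq:cross}, (i) implies (iv). Conversely, assume (iv) and fix a vertex $v$. Each $G_n$ is a connected digraph in which in-degrees equal out-degrees, so it has a directed Eulerian circuit starting at $\pi_n(v)$. There are finitely many of these, and those of $G_{n+1}$ project to ones of $G_n$. K\H{o}nig's lemma and Lemma~\ref{lem:lift} give (i).

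By Lemma~\ref{lem:menger}, (iv) implies (ii) and (iii). Suppose (iv) fails. Passing to the complement if necessary, we find a clopen $U$ with $d^+(U)>d^-(U)$. Then (ii) fails by Theorem~\ref{thm:source}. Moreover, Lemma~\ref{lem:lovasz} with $S=U$ and $T=V\setminus U$ gives $x\in U$ with $\vk(x,T)>\vk(T,x)$. Now reverse all edges and apply the lemma to the pair $(T,\{x\})$. This gives $y\ne x$ such that $\vk(x,y)>\vk(y,x)$ in the original orientation. So (iii) fails as well.
\end{proof}

\begin{cor}
Let $x\ne y$ be vertices of an oriented graph-like continuum $X$. Put $b(x)=1$, $b(y)=-1$, and $b(v)=0$ for all other vertices. Then $X$ has a directed Eulerian path from $x$ to $y$ if and only if every vertex $v$ has arbitrarily small neighborhoods $C$ with $\lambda^+(v,C)-\lambda^-(v,C)\le b(v)$.
\end{cor}

\begin{proof}
Add an edge from $y$ to $x$. The required path exists if and only if the new continuum has a directed Eulerian loop. Let $C$ be a neighborhood of $v$ with $C\cap\{x,y\}\subseteq\{v\}$. By \eqref{eq:lambda}, adding the edge changes $\lambda^+(v,C)-\lambda^-(v,C)$ by exactly $-b(v)$. Now apply Theorem~(C).
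\end{proof}

\end{document}
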